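# Strong simplices and simplex-free set systems for all parameters

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the strong simplex conjecture of Mubayi and Ramadurai for all parameters. Our theorem also contains the Erdős–Chvátal simplex conjecture and the Keevash–Mubayi simplex-cluster conjecture, both recently settled. We then determine the largest $d$-simplex-free families of arbitrary subsets of $[n]$, for all $n$ and all $d\ge2$. For $d\ge4$ this was known only for large $n$.

## 1. Introduction

A *$d$-simplex* is a collection of sets $A_1,\dots,A_{d+1}$ with empty intersection, any $d$ of which have a common point. A *host* of the simplex is a set that meets $\bigcap_{j\ne i}A_j$ for every $i$. A simplex together with a host is a *strong $d$-simplex*. These $d+2$ sets are automatically distinct. A *star* is the family of all $k$-subsets of $[n]$ containing a fixed point.

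**Conjecture (Mubayi and Ramadurai [17]; see [11]).** Let $2\le d<k$ and $n>(d+1)k/d$. If $\mathcal F\subseteq\binom{[n]}k$ contains no strong $d$-simplex, then $|\mathcal F|\le\binom{n-1}{k-1}$, with equality only for a star.

### Previous results

The same statement for ordinary simplices is the Erdős–Chvátal conjecture [2, 5]. After work of Chvátal [2], Frankl [7], Frankl and Füredi [8], Mubayi and Verstraëte [18], Keevash and Mubayi [12], Keller and Lifshitz [13] and Currier [3], it was completed by Huang [10]. Keevash and Mubayi conjectured that it suffices to forbid simplices whose union has at most $2k$ points. After work of Lifshitz [14] and Currier [3], this was completed by Wu and Feng [19].

Mubayi and Ramadurai [17] proved an asymptotic form of their conjecture. Jiang, Pikhurko and Yilma [11] proved it for $k\ge d+2$ and large $n$ (see also Füredi and Özkahya [9]). Feng and Liu [6] proved it for $k=d+1$.

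In addition, the simplices produced by Currier's exchange argument [3], and by its refinements in [10, 19], are in fact strong. Those proofs therefore give the conjectured bound in most of the range $n\ge2k-d$. The argument needs two members that meet in exactly $d$ points, so it cannot apply when $n<2k-d$. In that range the theorems of [10, 19] provide a simplex but no host.

Erdős [5] also asked for the largest family of arbitrary subsets of $[n]$ with no $2$-simplex. Milner showed that its size is $2^{n-1}+n$ (see [5, 18]). Keevash and Mubayi [12] solved the corresponding problem for $d$-simplices when $n$ is sufficiently large in terms of $d$. Picollelli [16] solved it for $d=3$ and all $n$.

### New results

**Theorem 1.** Let $2\le d<k$ and $n\ge(d+1)k/d$. Suppose that $\mathcal F\subseteq\binom{[n]}k$ has $|\mathcal F|\ge\binom{n-1}{k-1}$ and is not a star. Then $\mathcal F$ contains a strong $d$-simplex whose $d+2$ sets have a union of size at most $2k$.

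When $n\ge dk/(d-1)$, we can also prescribe the shape of the simplex and count hosts. Let $\mathbf a=(a_1,\dots,a_{d+1})$ be positive integers with sum $k$. Call $A\in\mathcal F$ an *$\mathbf a$-centre* if there are a partition $A=P_1\cup\dots\cup P_{d+1}$ and sets $Q_i\subseteq[n]\setminus A$ such that
$$|P_i|=|Q_i|=a_i,\qquad A_i:=(A\setminus P_i)\cup Q_i\in\mathcal F\ \text{ for all } i,\qquad \bigcap_iQ_i=\emptyset .$$
Then $\bigcap_iA_i=\emptyset$ and $P_i\subseteq\bigcap_{j\ne i}A_j$. So the $A_i$ form a $d$-simplex with host $A$, on at most $2k$ points in total. This is a variant of the $\mathbf a$-clusters of [9], where $n$ is large and the $Q_i$ are pairwise disjoint.

**Theorem 2.** Let $2\le d<k$ and $n\ge dk/(d-1)$. Suppose that $a_1=a_2=1$ and $a_i\le n-k$ for all $i$. Then every $\mathcal F\subseteq\binom{[n]}k$ has at least
$$\frac n{n-k}\left(|\mathcal F|-\binom{n-1}{k-1}\right)$$
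$\mathbf a$-centres. If $|\mathcal F|=\binom{n-1}{k-1}$ and $\mathcal F$ has no $\mathbf a$-centre, then $\mathcal F$ is a star.

Finally, we solve the non-uniform problem completely.

**Theorem 3.** Let $d\ge2$ and $n\ge d+1$. If $\mathcal F\subseteq2^{[n]}$ contains no $d$-simplex, then
$$|\mathcal F|\le2^{n-1}+\sum_{i=0}^{d-1}\binom{n-1}i .$$
Equality holds if and only if, for some $x$, the family $\mathcal F$ equals
$$\mathcal E_x=\{A\subseteq[n]:x\in A\text{ or }|A|\le d-1\}.$$

For $n\le d$ there are no $d$-simplices on $[n]$.

### Method

We adapt the approach of Currier and Shahriari [4] to covering triples $A=(A\cap B)\oplus(A\cap C)$ of subspaces. In their proof, each member *claims* certain subspaces. The claims are bounded locally by a weighted Erdős–Ko–Rado inequality that is exact for stars. They are then double counted, with the complementary dimensions $i$ and $k-i$ treated together.

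Here the claims are fractional. A member $A$ claims a subset $T$ more strongly when fewer members meet $A$ in exactly $T$. We combine $d+1$ levels whose sizes sum to $k$, and we prove the local inequality by an eigenvalue argument.

We write $A-x$ and $A+y$ for $A\setminus\{x\}$ and $A\cup\{y\}$. In Sections 2–4, $\ell=n-k$.

## 2. Fractional claims

For $1\le a\le\ell$, put $\lambda=a/\ell$ and
$$w_a(g)=\frac{\lambda(1-g)}{\lambda+g}\qquad(0\le g\le1).$$
This function is strictly decreasing, and
$$w_a(0)=1,\qquad w_a(a/\ell)=\tfrac12(1-a/\ell),\qquad w_a(1)=0. \tag{1}$$

**Lemma 4.** Let $1\le a\le \ell$, and let $\mathcal H$ be a family of $a$-subsets of an $(\ell+a)$-set. For $P\in\mathcal H$, let $g(P)\binom\ell a$ be the number of members of $\mathcal H$ disjoint from $P$. Then
$$\sum_{P\in\mathcal H}w_a(g(P))\le\frac a\ell\left(\binom{\ell+a}a-|\mathcal H|\right).$$

Keeping only the terms with $g(P)=0$ gives the inequality of Borg [1] used in [3]. Our proof combines the Hoffman–Lovász eigenvalue method with reciprocal-degree weights, as in the Caro–Wei bound.

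*Proof.* Let $N=\binom{\ell+a}a$. The Kneser graph joins two $a$-subsets of the ground set when they are disjoint. It is $\binom\ell a$-regular, and its least eigenvalue is $-\binom{\ell-1}{a-1}=-\lambda\binom\ell a$ [15]. Let $M$ be its adjacency matrix divided by $\binom\ell a$. Then $M+\lambda I$ is positive semidefinite, and the all-ones vector is an eigenvector with eigenvalue $1+\lambda$.

Define $\varphi(P)=1/(\lambda+g(P))$ for $P\in\mathcal H$, and $\varphi(P)=0$ otherwise. Let $\sigma=\sum_P\varphi(P)$. Using $\varphi(P)\varphi(P')\le\frac12(\varphi(P)^2+\varphi(P')^2)$ for disjoint $P,P'\in\mathcal H$, we get
$$\frac{(1+\lambda)\sigma^2}N\le\varphi^{\mathsf T}(M+\lambda I)\varphi\le\sum_{P\in\mathcal H}(g(P)+\lambda)\varphi(P)^2=\sigma .$$
Hence $(1+\lambda)\sigma\le N$. Since $w_a(g(P))=\lambda\big((1+\lambda)\varphi(P)-1\big)$, summing over $\mathcal H$ proves the lemma. ∎

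Let $\mathcal F\subseteq\binom{[n]}k$ and $\overline{\mathcal F}=\binom{[n]}k\setminus\mathcal F$. For $A\in\mathcal F$ and $P\subseteq A$ with $1\le|P|=a\le\ell$, define
$$\mathcal N(A,P)=\left\{Q\in\binom{[n]\setminus A}a:(A\setminus P)\cup Q\in\mathcal F\right\},\qquad w(A,P)=w_a\!\left(\frac{|\mathcal N(A,P)|}{\binom\ell a}\right).$$
The number $w(A,P)$ is the claim of $A$ on $A\setminus P$.

**Lemma 5.** For $1\le a\le\min(k,\ell)$,
$$\sum_{A\in\mathcal F}\ \binom ka^{-1}\sum_{P\in\binom Aa}w(A,P)\le\frac a\ell\,|\overline{\mathcal F}|.$$

*Proof.* For each $(k-a)$-set $T$, apply Lemma 4 to
$$\mathcal H_T=\left\{P\in\binom{[n]\setminus T}a:T\cup P\in\mathcal F\right\}.$$
The members of $\mathcal H_T$ disjoint from $P\in\mathcal H_T$ are exactly those of $\mathcal N(T\cup P,P)$. So the total claim on $T$ is at most $a/\ell$ times the number of members of $\overline{\mathcal F}$ containing $T$. Now sum over $T$. Each member of $\overline{\mathcal F}$ is counted $\binom ka$ times. ∎

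## 3. Proof of Theorem 2

The hypothesis on $n$ says that $k\le(d-1)\ell$. Since $k>d$, we have $\ell\ge2$.

For $A\in\mathcal F$ and an ordered partition $\pi=(P_1,\dots,P_{d+1})$ of $A$ with $|P_i|=a_i$, put
$$W(A,\pi)=\sum_iw(A,P_i)\ge0.$$
If $\pi$ is uniformly random, then $P_i$ is a uniformly random $a_i$-subset of $A$. Lemma 5 therefore gives
$$\sum_{A\in\mathcal F}\mathbb E_\pi W(A,\pi)\le\frac k\ell\,|\overline{\mathcal F}|=|\mathcal F|-\frac n\ell\left(|\mathcal F|-\binom{n-1}{k-1}\right). \tag{2}$$

**Lemma 6.** Suppose that $A\in\mathcal F$ is not an $\mathbf a$-centre. Then $W(A,\pi)\ge1$ for every $\pi$. Moreover, if all the families $\mathcal N_i=\mathcal N(A,P_i)$ are nonempty, then $\mathcal N_1=\mathcal N_2=\{\{y\}\}$ for some $y$.

*Proof.* If some $\mathcal N_i$ is empty, then $w(A,P_i)=1$ and we are done. Suppose that all are nonempty. Since $A$ is not an $\mathbf a$-centre, every choice of sets $Q_i\in\mathcal N_i$ has a common point.

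Fix $\{y\}\in\mathcal N_1$. Then every member of every $\mathcal N_i$ with $i\ge2$ contains $y$. In particular $\mathcal N_2=\{\{y\}\}$, which in turn forces $\mathcal N_1=\{\{y\}\}$. Thus $|\mathcal N_i|\le\frac{a_i}\ell\binom\ell{a_i}$ for all $i$. By (1),
$$W(A,\pi)\ge\sum_{i=1}^{d+1}\frac12\left(1-\frac{a_i}\ell\right)=\frac12\left(d+1-\frac k\ell\right)\ge1. \qquad ∎$$

By Lemma 6, the left side of (2) is at least the number of members that are not $\mathbf a$-centres. This proves the first assertion of Theorem 2.

Now suppose that $|\mathcal F|=\binom{n-1}{k-1}$ and that there is no $\mathbf a$-centre. Then (2) and Lemma 6 give $W(A,\pi)=1$ for all $A$ and $\pi$. Write $c(A,x)=|\mathcal N(A,\{x\})|$. We show that each $A\in\mathcal F$ is of one of three types:

* *thin:* there is a point $y$ with $\mathcal N(A,\{x\})=\{\{y\}\}$ for all $x\in A$;
* *pointed at some $x\in A$:* $c(A,x)=0$, and $c(A,u)=\ell$ for all $u\in A-x$;
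* *full:* $c(A,x)=\ell$ for all $x\in A$.

Suppose that $0<c(A,x)<\ell$ for some $x$. For any $x'\in A-x$, choose $\pi$ with $P_1=\{x\}$ and $P_2=\{x'\}$. Since $0<w(A,P_1)<1$ and $W(A,\pi)=1$, no $\mathcal N_i$ is empty. Lemma 6 gives $\mathcal N(A,\{x'\})=\mathcal N(A,\{x\})=\{\{y\}\}$, so $A$ is thin. In the other case, every $c(A,x)$ is $0$ or $\ell$. Two zeros would give a partition with $W\ge2$, so $A$ is pointed or full.

**Case 1: some member $A$ is pointed at $x$.** We use an exchange argument as in [10]. Let $u\in A-x$ and $z\notin A$, and put $A'=A-u+z$. All $k$-sets containing $A-u$ lie in $\mathcal F$. So $A'\in\mathcal F$ and $c(A',z)=\ell\ge2$, and hence $A'$ is not thin. Also $A'-x+u=A-x+z\notin\mathcal F$, so $c(A',x)<\ell$. Thus $A'$ is pointed at $x$.

Such exchanges reach every $k$-set containing $x$. So $\mathcal F$ contains the star at $x$, and by its size it equals that star.

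**Case 2: no member is pointed, and some member $A$ is full.** As above, every set $A-u+z$ with $u\in A$ and $z\notin A$ lies in $\mathcal F$ and is not thin. So it is full. Repeating this gives $\mathcal F=\binom{[n]}k$, a contradiction.

**Case 3: every member is thin.** Then each $(k-1)$-set lies in at most two members, so
$$k\binom{n-1}{k-1}\le2\binom n{k-1}=\frac{2n}{\ell+1}\binom{n-1}{k-1}.$$
This says that $(k-2)(\ell-1)\le2$. We also have $k\le(d-1)\ell\le(k-2)\ell$. Hence $(k,\ell)$ is $(3,3)$ or $(4,2)$. In both cases $n=6$ and $|\mathcal F|=10$.

Take a member $A$ with its point $y$, and let $K=A+y$. All $k$-subsets of $K$ lie in $\mathcal F$, so each $(k-1)$-subset of $K$ already lies in two members. Therefore no member meets $K$ in exactly $k-1$ points. This gives $|\mathcal F|\le4+4$ if $k=3$, and $|\mathcal F|\le5$ if $k=4$. Both are contradictions, and Theorem 2 follows. ∎

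## 4. Proof of Theorem 1

The hypothesis on $n$ says that $k\le d\ell$, so $\ell\ge2$. If $k\le(d-1)\ell$, then $k-2$ is a sum of $d-1$ integers between $1$ and $\ell$, and Theorem 2 applies. We may therefore assume that
$$k=(d-1)\ell+m,\qquad n=d\ell+m,\qquad1\le m\le\ell .$$
Now $n<2k$, so the condition on the union holds automatically. Suppose for a contradiction that $\mathcal F$ has no strong $d$-simplex.

We use the following known result. The bound is due to Frankl [7], and the equality case is contained in [18, Theorem 2]; see also [10].

> Let $2\le d<k$ and $n\ge(d+1)k/d$. If any $d+1$ members of $\mathcal F\subseteq\binom{[n]}k$ have a common point, then $|\mathcal F|\le\binom{n-1}{k-1}$, with equality only for a star.

It gives $A_1,\dots,A_{d+1}\in\mathcal F$ with empty intersection. Put $X_i=\bigcap_{j\ne i}A_j$ and $s_i=|X_i|$. Each $A_j$ misses exactly $\ell$ points, and $X_i\cap A_i=\emptyset$. Hence $m\le s_i\le\ell$, and the $A_i$ form a simplex.

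The sets $X_i$ are pairwise disjoint. A point of $\bigcup_i X_i$ is missed by exactly one $A_j$, and every other point is missed by at least two. Therefore
$$\sum_is_i\ge2n-(d+1)\ell\ge(d-1)\ell+2. \tag{3}$$

For $1\le s\le\ell$, let $p(s)=n\binom\ell s/\binom ns$. This is $n$ times the probability that a random $k$-set avoids a given $s$-set. Since $n-1\ge d\ell$ and $2\le\ell\le n-2$, we have
$$p(1)=\ell,\qquad p(2)\le\frac{\ell-1}d,\qquad p(s+1)\le\frac{p(s)}2\ \ (s<\ell),\qquad p(\ell)\le\frac2{n-1}\le\frac1d .$$
No member of $\mathcal F$ is a host, so every member avoids some $X_i$. As $|\mathcal F|\ge\frac kn\binom nk$, it follows that
$$k\le\sum_ip(s_i). \tag{4}$$

**Case 1: $d\ge3$.** Here $k\ge2\ell+1$. If at most one $s_i$ equals $1$, then
$$\sum_i p(s_i)\le\ell+d\cdot\frac{\ell-1}d<k.$$
If two of them equal $1$, then (3) forces all the others to equal $\ell$, and
$$\sum_i p(s_i)\le2\ell+\frac{d-1}d<k.$$
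Either way, (4) fails.

**Case 2: $d=2$ and every $s_i\ge2$.** Here $k\ge\ell+1$, and $p(s)\le(\ell-1)2^{1-s}$ for $s\ge2$. Order the indices so that $s_1\le s_2\le s_3$. If $s_2\ge3$, then $\sum_i p(s_i)\le\ell-1$.

Otherwise $s_1=s_2=2$, and (3) gives $\ell-1\le s_3+1<2^{s_3}$. Then $p(s_3)<2$, so $\sum_i p(s_i)<\ell+1$. Again (4) fails.

**Case 3: $d=2$ and some $s_i=1$.** Then $m=1$, so $n=2\ell+1$ and $k=\ell+1$. After relabelling, $A_2=B+x$ and $A_3=C+x$, where $B$ and $C$ are $\ell$-sets that partition $[n]-x$.

Let $\mathcal G$ consist of the members of $\mathcal F$ that avoid $x$. It is nonempty, since it contains $A_1$. Let $\mathcal D$ consist of all $\ell$-subsets of members of $\mathcal G$, other than $B$ and $C$.

Suppose that $D\in\mathcal D$ and $D\subset E\in\mathcal G$. Then $D$ meets both $B$ and $C$. So $E,A_2,A_3$ form a $2$-simplex with host $D+x$, and hence $D+x\notin\mathcal F$. It follows that
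$$\binom{2\ell}\ell\le|\mathcal F|\le\binom{2\ell}\ell-|\mathcal D|+|\mathcal G|,$$
so $|\mathcal D|\le|\mathcal G|$.

No member of $\mathcal G$ contains both $B$ and $C$, so each contains at least $\ell$ members of $\mathcal D$. Each member of $\mathcal D$ lies in at most $\ell$ members of $\mathcal G$. Since $|\mathcal D|\le|\mathcal G|$, both bounds are always attained. In other words:

* every member of $\mathcal G$ contains $B$ or $C$;
* every $(\ell+1)$-subset of $B\cup C$ that contains a member of $\mathcal D$ lies in $\mathcal G$.

By symmetry, assume that $B+c\in\mathcal G$ with $c\in C$. Take any $b\in B$ and $c'\in C-c$. Then $B-b+c\in\mathcal D$, so $B-b+c+c'\in\mathcal G$. This set does not contain $B$, so it contains $C$. Hence $\ell=2$.

Write $B=\{b,b'\}$. Since $b$ was arbitrary, both $\{b,c,c'\}$ and $\{b',c,c'\}$ lie in $\mathcal F$. Together with $A_2=\{x,b,b'\}$ they form a $2$-simplex with host $\{b,b',c\}\in\mathcal F$. This contradiction completes the proof. ∎

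## 5. Proof of Theorem 3

Every set in a $d$-simplex has at least $d$ elements, so $\mathcal E_x$ contains no $d$-simplex. Its size is the stated bound.

Let $\mathcal F\subseteq2^{[n]}$ have no $d$-simplex and at least this size. We show that $\mathcal F=\mathcal E_x$ for some $x$. If $n=d+1$, then $\mathcal F$ must omit some set $[n]-x$, and we are done. So assume that $n\ge d+2$.

Let $\mathcal F_k=\mathcal F\cap\binom{[n]}k$ and $e_k=|\mathcal F_k|-\binom{n-1}{k-1}$. The family $\mathcal E_x$ contains $[n]$ and all sets of size less than $d$. Comparing sizes therefore gives
$$\sum_{k=d}^{n-1}e_k\ge0. \tag{5}$$
By Theorem 1,
$$e_k\le0\qquad\text{whenever } d<k\le d(n-k). \tag{6}$$
The other levels can be larger than a star, so we bound them in pairs.

**Lemma 7.** We have $e_d+e_{d+1}\le0$. If equality holds, then every $d$-set outside $\mathcal F$ lies in a member of $\mathcal F_{d+1}$.

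*Proof.* Let each $d$-set outside $\mathcal F$ share one unit of weight equally among the members of $\mathcal F_{d+1}$ that contain it, if there are any. We show that each $A\in\mathcal F_{d+1}$ receives at least one unit. This gives $|\mathcal F_{d+1}|\le\binom nd-|\mathcal F_d|$, which is the claimed inequality. It also gives the statement about equality.

For $x\in A$, let
$$\mathcal B_x=\{B\in\mathcal F_d\cup\mathcal F_{d+1}:B\cap A=A-x\}.$$
If some $\mathcal B_x$ is empty, then $A$ receives a full unit from $A-x$.

Otherwise, every choice of sets $B_x\in\mathcal B_x$ ($x\in A$) has a common point, since it would form a $d$-simplex if it did not. This point $y$ lies outside $A$, so $B_x=A-x+y$ for all $x$. Varying one $B_x$ at a time shows that $\mathcal B_x=\{A-x+y\}$ for all $x$. Thus $A$ receives $1/2$ from each of its $d+1$ subsets of size $d$. ∎

**Lemma 8.** We have $\sum_{k=d+2}^{n-2}e_k\le0$.

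*Proof.* Consider a level $K$ in this range that is not covered by (6). Then $K=n-j$ with $j\ge2$ and $K>dj$. Pair it with the level $k=d+j$.

We have $d+2\le k\le dj<K$. Hence $n-k>j$ and $k\le d(n-k)$. So $k$ lies in the range of the sum and is covered by (6). Different levels $K$ have different partners. It therefore suffices to prove that $e_K\le-e_k$.

Let $B\in\mathcal F_K$ and $P=[n]\setminus B$, and put
$$\mathcal H=\left\{D\in\binom Bd:P\cup D\in\mathcal F\right\}.$$
If $D_1,\dots,D_d$ were a $(d-1)$-simplex in $\mathcal H$, then $P\cup D_1,\dots,P\cup D_d,B$ would be a $d$-simplex in $\mathcal F$. So $\mathcal H$ has no $(d-1)$-simplex. Since $K\ge d+3>d^2/(d-1)$, we get $|\mathcal H|\le\binom{K-1}{d-1}$. This uses Theorem 1 if $d\ge3$, and the Erdős–Ko–Rado theorem if $d=2$.

Thus $P$ lies in at least $\binom{K-1}d$ sets of size $k$ outside $\mathcal F$. Each $k$-set has $\binom kj=\binom kd$ subsets of size $j$. Double counting gives
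$$\left(\binom{n-1}j+e_K\right)\binom{K-1}d\le\left(\binom{n-1}k-e_k\right)\binom kd .$$
Since $\binom{n-1}j\binom{n-1-j}d=\binom{n-1}k\binom kd$, this reduces to
$$e_K\binom{K-1}d\le-e_k\binom kd.$$
As $-e_k\ge0$ and $k\le K-1$, we obtain $e_K\le-e_k$. ∎

Let $S=\{x:[n]-x\notin\mathcal F\}$, so that $e_{n-1}=1-|S|$. We claim that
$$|S|\le1\qquad\text{and}\qquad e_d+e_{n-1}\ge0. \tag{7}$$

Suppose first that $n\ge d+3$. By (5) and Lemma 8, $e_d+e_{d+1}+e_{n-1}\ge0$. Lemma 7 then gives $e_{n-1}\ge0$, and (6) gives $e_{d+1}\le0$. These imply (7).

Suppose next that $n=d+2$. Then (5) is the second part of (7), and equality holds in Lemma 7. Assume that $|S|\ge2$, and fix $u\in S$. For $v\ne u$, put
$$B_v=\begin{cases}[n]-u-v&\text{if }v\in S,\\ [n]-v&\text{if }v\notin S.\end{cases}$$
A set of the first kind lies in no member of $\mathcal F_{d+1}$, so it belongs to $\mathcal F$ by Lemma 7. Thus all $d+1$ sets $B_v$ belong to $\mathcal F$. They have empty intersection, and $B_v$ is the only one that misses $v$. So they form a $d$-simplex, a contradiction. This proves (7).

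Every $D\in\mathcal F_d$ meets $S$, since otherwise $D$ and the sets $[n]-z$ ($z\in D$) would form a $d$-simplex. If $S=\emptyset$, then $\mathcal F_d=\emptyset$ and $e_d+e_{n-1}=1-\binom{n-1}{d-1}<0$, contrary to (7). So $S=\{x\}$ for some $x$, and (7) gives $e_d\ge0$. Hence $\mathcal F_d$ consists of all $d$-sets containing $x$.

Finally, suppose that some $B\in\mathcal F$ avoids $x$ and has at least $d$ elements. Choose a $d$-set $D\subseteq B$. Then $B$ and the sets $D-z+x$ ($z\in D$) form a $d$-simplex, a contradiction. So $\mathcal F\subseteq\mathcal E_x$, and by its size $\mathcal F=\mathcal E_x$. ∎
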